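\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}
\title{Discontinuity Mappings of Arbitrary Order with Sharp Error Estimates through Grazing, Chatter and Sticking in Hybrid Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Discontinuity mappings for impacting systems are usually built around a single impact. Near a degenerate contact, however, neighbouring orbits may miss the barrier, strike it any number of times, chatter, stick and be released. This article constructs a mapping that accounts for all these outcomes on a full neighbourhood of a contact of any finite order $k$, in any dimension and for restitution $0<r<1$. The mapping is proved to be H\"older continuous with exponent $\theta=2^{-\lfloor k/2\rfloor}$ when orbits finally leave the barrier, and $\theta=2^{-\lfloor (k-1)/2\rfloor}$ when they finally stick. Both exponents are optimal. For every $p\ge k$ an approximation is then given whose flight times are roots of polynomials of degree $p$. Its error is $O(\rho^{k-1+(p+1-k)\theta})$, where $\rho$ is the time scale of the contact, uniformly in the impact velocities and in the number of impacts. This rate is sharp for orbits that leave the barrier. The results cover every boundary state of the forced impact oscillator and of the pair impact oscillator.
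\end{abstract}

\begin{keyword}
Discontinuity mapping \sep Flight time \sep Degenerate grazing \sep Chatter \sep Vibro-impact oscillators \sep H\"older continuity
\end{keyword}
\end{frontmatter}

\section*{Nomenclature}
\begin{center}
\begin{tabular}{ll}
\textbf{Quantity} & \textbf{Symbol}\\ \hline
Gap function and its Lie derivatives & $H$, $h_j$ ($v=h_1$, $a=h_2$)\\
Barrier and grazing set & $\Sigma$, $\Sigma_0$\\
Reset map, reaction direction, restitution & $R$, $N$, $r$\\
Free and sticking vector fields & $F$, $F_0$\\
Free, outgoing and hybrid flows & $\varphi$, $\psi$, $\Phi$\\
Order and sign of a contact & $k$, $s$\\
Time scale of a state & $\rho$\\
H\"older exponent & $\theta=2^{-\nu}$\\
Complete mapping and its order-$p$ approximation & $D$, $D_p$
\end{tabular}
\end{center}

\section{Introduction}

Gears with backlash, loosely supported tubes and relief valves all strike rigid stops, often at low speed. Their stability is commonly studied with discontinuity mappings, which correct the free flow for the effect of the barrier \cite{book}. At a transverse impact the first-order correction is the saltation matrix \cite{FN,Kong}. At a quadratic tangency it is the square-root map of Nordmark \cite{Nordmark}, which has been expanded to higher order \cite{Yin} and remains the basis of current work on grazing bifurcations \cite{SG}.

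Chawla, Rounak and Pakrashi \cite{CRP} derived a second-order transverse discontinuity mapping (TDM) aimed at low-velocity impacts. Its flight time solves a quadratic equation, whose discriminant is used to decide whether a perturbed orbit hits the barrier. The approach was later carried over to Filippov systems \cite{CF}. It describes one impact, and its remainder is not estimated uniformly as the impact velocity tends to zero.

One impact is not enough when the normal acceleration is small as well. This happens in the oscillators studied in \cite{CRP} whenever the force at the barrier changes sign. Lima and Perdig\~ao \cite{LP} obtained the leading term of the mapping at a contact of order four, for a family of states that undergo a single impact. Budd and Dux \cite{BD} and Chillingworth \cite{Ch} described chatter near quadratic, cubic and quartic contacts for one degree of freedom, including the self-similar chatter that ends exactly at a release point. The associated bifurcation was studied by Nordmark and Kisitu; see the account in \cite{DF}. Nordmark and Piiroinen \cite{NP} gave a local mapping for chatter under a nonzero acceleration. Uniqueness and qualitative continuous dependence are treated in \cite{Sch,Ballard,Paoli}. To our knowledge, no earlier work gives a mapping with an error estimate on a full neighbourhood of a degenerate contact.

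This article supplies one for every finite contact order. The main difficulty is to control how two nearby orbits separate when the number of impacts is unbounded. Each quadratic graze can turn a separation $\varepsilon$ into $\sqrt\varepsilon$, and a contact of order $k$ unfolds into as many as $\lfloor k/2\rfloor$ successive grazes. We prove that this is the only loss: chatter, sticking and release add nothing to it. The proof rescales the contact to a ball bouncing under a polynomial force and proceeds by induction on $k$.

Section \ref{s2} defines the complete mapping and proves its H\"older continuity (Theorem \ref{main}). Section \ref{s3} derives the approximations and their errors (Theorems \ref{lead} and \ref{orderp}). Section \ref{s4} proves optimality. Section \ref{s5} treats the two oscillators, and Section \ref{s6} concludes.

\section{Mathematical formulation}\label{s2}

Consider $\dot x=F(x)$ in the region $H(x)\ge0$ of $\mathbb R^n$. All data are $C^\infty$, and time and parameters may be included in $x$. Let $\varphi_t$ be the flow of $F$ and $\mathcal L$ the Lie derivative along $F$. Put
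\[
h_j=\mathcal L^jH,\qquad v=h_1,\qquad a=h_2,\qquad \Sigma=\{H=0\},\qquad \Sigma_0=\{H=v=0\}.
\]
Assume that $\nabla H\ne0$ on $\Sigma$ and that $\nabla H,\nabla v$ are independent on $\Sigma_0$. The reset has the standard form \cite{book}
\begin{equation}\label{reset}
R=x+mN(x),\quad m=-(1+r(x))v(x),\qquad H\circ R=0,\quad v\circ R=-rv\ \text{ on }\Sigma,
\end{equation}
with $0<r(x)<1$. We call such data an \emph{impact system}.

Differentiating \eqref{reset} gives $\nabla H\cdot N=0$ and $\nabla v\cdot N=1$ on $\Sigma_0$. The sticking field $F_0=F-aN$ is therefore tangent to $\Sigma_0$. By induction on $i$, its Lie derivative satisfies
\begin{equation}\label{stick}
\mathcal L_0^i a=h_{i+2}+\sum_{j=2}^{i+1}c_{ij}h_j\qquad\text{with smooth }c_{ij}.
\end{equation}

A point of $\Sigma$ has \emph{order} $k\ge1$ and \emph{sign} $s=\pm1$ if $h_k$ is the first nonzero $h_j$ there and has sign $s$. Only points of finite order are considered. The motion obeys four rules.
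\begin{enumerate}
\item If $H>0$ or $s=+1$, the orbit follows $F$ until it next meets $\Sigma$.
\item If $k=1$ and $s=-1$, the reset is applied.
\item If $k\ge2$ and $s=-1$, the orbit follows $F_0$ until $a$ next vanishes. By \eqref{stick}, $a<0$ in between.
\item If events accumulate, the orbit continues from its limit.
\end{enumerate}
The jumps of $v$ are positive, so their sum is at most the net change of $v$ plus $\int|a|\,dt$. A bounded orbit thus has bounded variation, and the limit in rule 4 exists and lies in $\Sigma_0$. Rules 1 and 3 act for a positive time. Transfinite recursion over the events therefore defines a unique right-continuous forward orbit $\Phi_t(x)$. Near $\Sigma_0$ it satisfies
\begin{equation}\label{measure}
dx=F\,dt+N\,d\mu,\qquad dh_j=h_{j+1}\,dt+n_j\,d\mu,\qquad n_j=\int_0^1\nabla h_j(x+\lambda mN)\cdot N\,d\lambda .
\end{equation}
The reaction $\mu\ge0$ has an atom $m$ at each impact and density $-a$ during sticking. Coefficients are evaluated before the jump, and $n_0=0$, $n_1=1$ on $\Sigma$.

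Fix $x_*\in\Sigma$ of order $k$ and sign $s$, and let $b=h_k(x_*)$. Define
\begin{equation}\label{theta}
\rho(x)=\max_{0\le j<k}|h_j(x)|^{1/(k-j)},\qquad
\nu(k,s)=\begin{cases}\lfloor k/2\rfloor,&s=+1,\\ \lfloor (k-1)/2\rfloor,&s=-1,\end{cases}\qquad \theta=2^{-\nu(k,s)} .
\end{equation}
Let $\psi$ be the flow of $F_0$ if $k\ge2$ and $s=-1$, and let $\psi=\varphi$ otherwise. We call $x_*$ \emph{resolved} if there are a neighbourhood $U$, positive constants $K,T,C$ and a map $D$ on $U\cap\{H\ge0\}$ such that
\begin{align}
\Phi_t(x)&=\psi_t(D(x))\qquad\text{for }K\rho(x)<t\le T,\label{Ddef}\\
|D(x)-D(\tilde x)|&\le C|x-\tilde x|^{\theta}.\label{holder}
\end{align}
For the times in \eqref{Ddef} the orbit is required to lie in $H>0$ if $\psi=\varphi$, and to be stuck with $a<0$ otherwise.

The map $D$ is the \emph{complete discontinuity mapping}. If there is one impact, after a flight time $\delta$, then $D=\varphi_{-\delta}\circ R\circ\varphi_\delta$. In that case $y_+=D(x_i+y_-)-D(x_i)$ is the exact TDM at an impact state $x_i$, which \cite{CRP} expands to second order.

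\subsection{Rescaling}

Let $k\ge2$. For an orbit starting at $x^0$, choose $\rho\ge\rho(x^0)$ with $\rho>0$, and put
\[
t=\rho\tau,\qquad h_j=\rho^{k-j}u_j,\qquad \mu=\rho^{k-1}\hat\mu,\qquad x(t)=X:=\varphi_{\rho\tau}(x^0)+\rho^{k-1}y .
\]
With $u_k:=h_k(X)$, Eq. \eqref{measure} becomes
\begin{equation}\label{scaled}
\begin{aligned}
du_0&=u_1\,d\tau,\qquad du_1=u_2\,d\tau+d\hat\mu,\\
du_j&=u_{j+1}\,d\tau+\rho^{j-1}n_j(X)\,d\hat\mu\qquad(2\le j<k),\\
dy&=\rho\int_0^1DF\big(\varphi_{\rho\tau}(x^0)+\lambda\rho^{k-1}y\big)y\,d\lambda\,d\tau+N(X)\,d\hat\mu .
\end{aligned}
\end{equation}
Regard $u=(u_0,\dots,u_{k-1})$, $y$, $\tau$, $x^0$ and $\rho$ as independent state variables. Then \eqref{scaled} is itself an impact system, with gap $u_0$ and restitution $r(X)$, and it is smooth through $\rho=0$.

A \emph{datum} is a triple $(u(0),x^0,\rho)$ with $u_0(0)\ge0$; initially $y=0$ and $\tau=0$. A \emph{limit datum} has $|u_j(0)|\le1$, $x^0=x_*$ and $\rho=0$. It is a \emph{unit} limit datum if $\max_j|u_j(0)|=1$. The data of two states at a common scale $\rho\le1$ are at distance
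\begin{equation}\label{dist}
d_\rho(x,\tilde x)=|x-\tilde x|+\sum_{j<k}\rho^{j-k}|h_j(x)-h_j(\tilde x)|\le C\rho^{-k}|x-\tilde x| .
\end{equation}

An orbit is a \emph{polynomial ball of type $(k,s)$} if its normal acceleration is a polynomial $f$ in time, of degree $k-2$ and leading sign $s$, and the $j$th Lie derivative of its gap equals $f^{(j-2)}$ for $2\le j\le k$. The orbits of \eqref{scaled} with $\rho=0$ are of this kind.

\begin{lemma}\label{settle}
There is a $K$ with the following property. If $|u_j(0)|\le1$, $\rho\ge0$ is small and $x^0$ is near $x_*$, the orbit of \eqref{scaled} is uniformly bounded on $[0,K]$. On $[K-1,K]$ it is free with $u_0,\dots,u_k>0$ if $s=+1$, and stuck with $u_2,\dots,u_k\le-|b|/2$ if $s=-1$. The original orbit follows $\psi$ from time $K\rho$ to a fixed time $T>0$, so \eqref{Ddef} defines $D$.
\end{lemma}

\begin{proof}
Fix $K$ for the moment, and let $o(1)$ refer to $\rho\to0$, $x^0\to x_*$. Let $P$ be the polynomial of degree $k$ with $P^{(j)}(0)=u_j(0)$ for $j<k$ and $P^{(k)}=b$. Impacts reduce $|u_1|$, so
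\[
|u_1(\tau)|\le1+\int_0^\tau|u_2|,\qquad \hat\mu([0,\tau])\le2+2\int_0^\tau|u_2| .
\]
While $\hat\mu$ is bounded, $y$ is bounded, $X=x_*+o(1)$, and $u_j=P^{(j)}+o(1)$ for $j\ge2$. These estimates close, so they hold on $[0,K]$. Hence there is a $K_1$ such that $su_j\ge\kappa:=|b|/2$ on $[K_1,K]$ for $2\le j\le k$. Both $K_1$ and the bounds on $u_0(K_1)$, $u_1(K_1)$ are independent of $K$.

If $s=+1$, then $u_1$ grows at rate at least $\kappa$. After a bounded further time, $u_1$ and $u_0$ are positive.

If $s=-1$ and $k\ge3$, then $g=-u_2$ increases during flights, so $V=u_0+u_1^2/(2g)$ does not increase. Each impact multiplies $V$ by $r^2+o(1)$, and each flight lasts at most $2\sqrt{2V/\kappa}$. The orbit therefore sticks after a further time bounded independently of $K$. For $k=2$ use $V=u_0+u_1^2/(2|b|)$, which changes by a factor $1+o(1)$ in each flight. This determines $K$.

If $s=+1$, the positivity of $h_0,\dots,h_k$ at time $K\rho$ persists along $\varphi$ near $x_*$. If $s=-1$, Eq. \eqref{stick} gives $\mathcal L_0^ia=\rho^{k-2-i}(u_{i+2}+O(\rho))<0$ at that time for $0\le i\le k-2$. Since $\mathcal L_0^{k-2}a<0$ near $x_*$, all these signs persist along $\psi$. When $\rho(x^0)=0$, let $\rho\downarrow0$.
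\end{proof}

\subsection{Transverse and quadratic contact}

The square-root map and the chatter map below are classical \cite{Nordmark,NP,Ch}. We include proofs because the estimates are needed on a full neighbourhood.

\begin{lemma}\label{base}
Points of order $k\le2$ are resolved.
\end{lemma}

\begin{proof}
For $k=1$, $D$ is smooth by the implicit function theorem.

Let $k=2$ and $s=+1$. By the Morse lemma with parameters, $H(\varphi_tx)=M(x)+E(t,x)^2$ with $M,E$ smooth and $\partial_tE>0$. An impact occurs exactly when $v(x)<0$ and $M(x)<0$, and it is the only one. Put $\varsigma=\sqrt{-M}$ in that case and $\varsigma=0$ otherwise. The impact time solves $E=-\varsigma$, and the impact velocity is $-2\varsigma\,\partial_tE$. Hence
\begin{equation}\label{sqrt}
D(x)=x+\varsigma\,\beta(x,\varsigma),\qquad \beta\text{ smooth},\qquad \beta(x_*,0)=(1+r)\sqrt{2a}\,N(x_*).
\end{equation}
Where $v=0$ we have $M=H\ge0$. So $\varsigma^2$ is Lipschitz on $H\ge0$, and $D$ is $\frac12$-H\"older.

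Let $k=2$ and $s=-1$. We must show that $D$ is Lipschitz.

\emph{Step 1: launches from $\Sigma$.} On $\Sigma$ we have $H(\varphi_tx)=t(v+tA(t,x))$ with $A(0,x)=a/2<0$. The return time is thus a smooth multiple of $v$. Take coordinates $(v,z)$ on $\Sigma$, with time included in $z$. The map from one launch to the next is
\[
v'=v\,\Gamma_1(v,z),\qquad z'=z+v\,\Gamma_2(v,z),
\]
with $\Gamma_1,\Gamma_2$ smooth and $\Gamma_1(0,z)=r$. For small $v\ge0$ there is an $r_1<1$ with $v'\le r_1v$, and variations obey
\[
|\Delta v'|\le r_1|\Delta v|+Cv|\Delta z|,\qquad |\Delta z'|\le(1+Cv)|\Delta z|+C|\Delta v| .
\]
The norm $|\Delta z|+C|\Delta v|/(1-r_1)$ grows by at most a factor $1+C'v$ per flight, and the product of these factors is bounded. So the state and time at which chatter ends are Lipschitz functions of the launch state. This holds in every impact system.

\emph{Step 2: all states.} Put $\pi(x)=x-vN$ and $Y(t)=\psi_{-t}\pi(x(t))$. During flight, $\frac{d}{dt}\pi=F_0(x)-v\,DN\,F$, so $\dot Y$ is a smooth multiple of $v$. At an impact, $\pi$ jumps by $v^+(N(x^-)-N(x^+))$, which is a smooth multiple of $v^2$. During sticking, $Y$ is constant and equal to $D(x^0)$. Consequently $\eta=\rho^{-2}(Y-\pi(x^0))$ can be adjoined to \eqref{scaled}, and the result is again a smooth impact system.

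The orbit of a unit limit datum bounces under constant gravity. Finitely many transverse impacts bring it to a launch where Step 1 applies to the enlarged system. The final value of $\eta$ is therefore Lipschitz near that datum. By compactness, it is bounded and uniformly locally Lipschitz near the set of unit limit data.

Given $x,\tilde x$, let $\rho=\max(\rho(x),\rho(\tilde x))$. We obtain
\[
|(D-\pi)(x)-(D-\pi)(\tilde x)|\le C\rho^2d_\rho(x,\tilde x).
\]
For small $d_\rho$ this is the Lipschitz bound, and otherwise it follows from $|D-\pi|\le C\rho^2$. Eq. \eqref{dist} completes the proof.
\end{proof}

\subsection{Successive contacts}

A time $t>0$ is \emph{quiet} for an orbit if, on an interval around $t$, the orbit lies in $H>0$ or is stuck with $a<0$. Quiet times are dense. Let $S$ be the set of times at which the orbit lies in $\Sigma_0$ with $a\ge0$. These are exactly the contacts with $\nu>0$. Write $\nu_t$ for the value of $\nu$ at such a contact.

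\begin{lemma}\label{chain}
Suppose that an orbit meets only resolved points of $\Sigma$ on $[0,T]$, that $T$ is quiet and that $S$ is finite. Then $\Phi_T$ is H\"older near the initial state, with exponent $2^{-\sum_{t\in S,\,t<T}\nu_t}$. Nearby orbits are free at time $T$ if the given orbit is free, and stuck if it is stuck.
\end{lemma}

\begin{proof}
Suppose the claim fails at some quiet time up to $T$, and let $t_1$ be the infimum of such times. If $H(x(t_1^-))>0$, the smoothness of $\varphi$ extends the claim beyond $t_1$, a contradiction.

Otherwise let $U,K,T_1,D$ belong to the resolved point $x(t_1^-)$, and let $t'\in[t_1,t_1+T_1/2]$ be quiet. Take $t=0$ if $t_1=0$. If $t_1>0$, choose a quiet $t<t_1$ such that
\[
x(t)\in U,\qquad K\rho(x(t))<t'-t\le T_1,\qquad [t,t_1)\cap S=\emptyset .
\]
This is possible because $\rho(x(t))\to0$ as $t\uparrow t_1$. If $t'=t_1$, the orbit is stuck near $t_1$ and $\rho(x(t))=0$. Near the initial state, $\Phi_{t'}=\psi_{t'-t}\circ D\circ\Phi_t$. H\"older exponents multiply, so the claim holds at $t'$, again a contradiction.
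\end{proof}

\begin{lemma}\label{count}
For a polynomial ball of type $(k,s)$, the set $S$ is finite and $\sum_{t\in S}\nu_t\le\nu(k,s)$.
\end{lemma}

\begin{proof}
Between two times of $S$ the force $f$ must be negative somewhere. Otherwise the velocity would increase strictly from $0$ to $0$. Hence $S$ is finite.

The number $\nu(k,s)$ is the largest possible number of components of $\{g>0\}$ for a polynomial $g$ of degree $k-2$ and leading sign $s$. Obtain $g$ from $f$ by splitting each zero that lies in $S$ into nearby simple real zeros. On a small interval around $t\in S$, the set $\{g>0\}$ then has $\nu_t$ components. This includes the case $f(t)>0$, where $\nu_t=1$. Components belonging to different times of $S$ are separated by points where $g<0$. The inequality follows.
\end{proof}

\subsection{Orbits that reach the degenerate contact}

Induction on $k$ will handle the limit orbits that avoid $u=0$. The next lemma handles the others. For $k=3$, the self-similar orbit in its proof is the one found in \cite{BD,Ch}.

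\begin{lemma}\label{inward}
Let $k\ge3$, and suppose that the orbit of a unit limit datum first reaches $u=0$ at time $\tau_0$. There are constants $c,C>0$ and quiet times $\tau_i\uparrow\tau_0$ with the following properties, where $Q_i=\tau_0-\tau_i$. On some neighbourhood of the datum, depending on $i$, the time-$\tau_i$ map of \eqref{scaled} is Lipschitz and
\begin{equation}\label{size}
cQ_i\le\max_{j<k}|u_j(\tau_i)|^{1/(k-j)}\le CQ_i .
\end{equation}
Any two data in this neighbourhood with the same $\rho$ and at distance $d$ satisfy
\begin{equation}\label{amp}
\sum_{j<k}Q_i^{\,j-k}|\Delta u_j(\tau_i)|\le CQ_i^{-k}d .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=k-2$. The force is $f=b(\tau-\tau_0)^\ell/\ell!$, so $u_{k-1}(\tau_i)=-bQ_i$. There are three cases.

\emph{Case 1: $f>0$ before $\tau_0$.} Then $u_1$ increases to $0$. It is negative before $\tau_0$, so there is no impact and $u_0=b(\tau-\tau_0)^k/k!$. The free flow has bounded derivative up to $\tau_0$. This gives \eqref{size} and \eqref{amp} for any choice of $\tau_i$.

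\emph{Case 2: $f<0$ before $\tau_0$, and the orbit sticks before $\tau_0$.} It then stays stuck until $\tau_0$. By Lemmas \ref{base} and \ref{chain}, the flow up to a fixed quiet time in the sticking interval is Lipschitz near the datum, and nearby orbits are stuck at that time. On a small enough neighbourhood they remain stuck until $\tau_i$. The sticking flow has bounded derivative, so the conclusion follows as in Case 1.

\emph{Case 3: $f<0$ before $\tau_0$, without sticking.} Flights are strictly concave, so they end transversally. There are thus infinitely many impacts, accumulating exactly at $\tau_0$. Write $\bar\tau=\tau_0-\tau$ and $f=-B\bar\tau^\ell$. A flight from $\bar\tau$ to $q\bar\tau$ has launch speed $B\bar\tau^{\ell+1}Z(q)$ and landing speed $B\bar\tau^{\ell+1}W(q)$, where
\[
Z=\frac1{1-q}\int_q^1(\lambda-q)\lambda^\ell\,d\lambda,\qquad W=\frac1{1-q}\int_q^1(1-\lambda)\lambda^\ell\,d\lambda .
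\]
The normalised launch speed $\zeta=Z(q)$ is mapped to $\zeta_+=rW(q)/q^{\ell+1}$. Differentiation and one integration by parts give
\begin{gather*}
(1-q)Z'=-W,\qquad (1-q)W'=W-(1-q)q^\ell,\\
Z+qW=(\ell+1)(1-q)W+(1-q)q^{\ell+1}.
\end{gather*}
It follows that
\[
\Lambda:=\frac{d\log\zeta_+}{d\log\zeta}=\frac{Z}{qW^2}\Big[(\ell+1)(1-q)W-qW+(1-q)q^{\ell+1}\Big]=\frac{Z^2}{qW^2}.
\]
Since $\lambda^\ell$ is increasing, $W<Z$. Since $|f|$ decreases in time, $u_0+u_1^2/(2|f|)$ does not decrease during a flight, which gives $W^2\ge q^\ell Z^2$. Therefore
\begin{equation}\label{Lambda}
q^{-1}<\Lambda\le q^{1-k}.
\end{equation}

In particular, $\zeta_+/\zeta$ increases strictly from $r$ to $\infty$ as $\zeta$ runs from $0$ to $Z(0)$. There is a unique fixed point $\zeta_*$. Below it, the iterates decay geometrically. Because $Z(q)\ge(1-q)/(\ell+2)$, the product of the ratios $q$ is then positive, and the impacts accumulate before $\tau_0$. Above it, the iterates eventually reach or exceed $Z(0)$, and there is no further landing before $\tau_0$. Our orbit must therefore have $\zeta=\zeta_*$ at every launch. It is self-similar, with launches at $\bar\tau_i=q^i\bar\tau_0$ for a fixed $q<1$.

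Let $\tau_i$ be the midpoint of the $i$th flight. Then \eqref{size} holds. The time-$\tau_i$ map involves finitely many transverse impacts, so it is smooth near the datum. It remains to bound its derivative at the datum.

A unit variation of $(u(0),x^0)$ changes $r$ and the coefficients of $f$ by $O(1)$. On the $i$th flight, this is a relative change of $O(\bar\tau_i^{-\ell})$ in the force. Let $e_i$ be the resulting variation of $(\log\bar\tau,\log\zeta)$ at the $i$th launch. By self-similarity,
\[
e_{i+1}=\begin{pmatrix}1&c_0\\0&\Lambda\end{pmatrix}e_i+O(\bar\tau_i^{\,2-k})
\]
with constant $c_0$ and $\Lambda$. Eq. \eqref{Lambda} yields $|e_i|\le C\bar\tau_i^{\,1-k}$. For $j=0,1$, the variation of $Q_i^{\,j-k}u_j(\tau_i)$ is $O(|e_i|+Q_i^{2-k})$. For $j\ge2$, the variation of $u_j$ is $O(1)$. Continuity of the derivative now gives \eqref{amp} on a neighbourhood.
\end{proof}

\begin{theorem}\label{main}
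In every impact system, every point of $\Sigma$ of finite order is resolved. That is, the complete discontinuity mapping exists on a full neighbourhood in $H\ge0$ and is H\"older continuous with the exponent $\theta$ of \eqref{theta}.
\end{theorem}

\begin{proof}
We use induction on $k$, over impact systems of all dimensions. Lemma \ref{base} covers $k\le2$. Let $k\ge3$, so that $\theta\le\frac12$ and
\begin{equation}\label{gain}
k-1-k\theta>0 .
\end{equation}
Lemma \ref{settle} gives \eqref{Ddef}, and it remains to prove \eqref{holder}.

\emph{A finite cover.} Consider a unit limit datum. If its orbit avoids $u=0$ on $[0,K]$, it meets only boundary points of \eqref{scaled} of order less than $k$. These are resolved by induction. By Lemmas \ref{chain} and \ref{count}, the time-$K$ map is $\theta$-H\"older on a neighbourhood of the datum. Call this a \emph{terminal} neighbourhood.

If the orbit reaches $u=0$, take the neighbourhood of Lemma \ref{inward} for a large $i$, to be fixed below. Call this an \emph{inward} neighbourhood. Finitely many neighbourhoods cover the compact set of unit limit data.

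For two states near $x_*$, not both of scale zero, put
\[
\rho=\max(\rho(x),\rho(\tilde x)),\qquad d=d_\rho(x,\tilde x),\qquad \mathcal E=\rho^{k-1}d^\theta .
\]
The datum of the state with the larger scale is close to a unit limit datum. So there is a $d_*\in(0,1)$ such that both data lie in one member of the cover whenever $d<d_*$.

\emph{Inward step.} Suppose both data lie in an inward neighbourhood and $d<d_*$. Advance both orbits by the time $\rho\tau_i$, and denote the new quantities by primes. From $x(t)=\varphi_t(x^0)+\rho^{k-1}y$ and the Lipschitz bound on $y$,
\begin{equation}\label{step}
|x'-\tilde x'|\le(1+C_1\rho)|x-\tilde x|+C_1\mathcal E ,
\end{equation}
and also $|x'-\tilde x'|\le2d$ for small $\rho$. Here $C_1$ may depend on the cover. Eqs. \eqref{size} and \eqref{amp} give $cQ_i\rho\le\rho'\le CQ_i\rho$ and $d'\le CQ_i^{-k}d$, with $c$ and $C$ independent of $i$. Thus $\mathcal E'\le CQ_i^{k-1-k\theta}\mathcal E$. By \eqref{gain}, we can fix $i$ for each inward datum so that
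\begin{equation}\label{half}
\rho'\le\rho/2,\qquad \mathcal E'\le\mathcal E/2 .
\end{equation}

\emph{Terminal step.} In all other cases, advance both orbits by the time $K\rho$. Eq. \eqref{step} holds again. In a terminal neighbourhood it follows from the H\"older bound on $y(K)$. If $d\ge d_*$, it follows from the boundedness of $y(K)$. After this step both orbits follow $\psi$.

\emph{Iteration.} Repeat inward steps until a terminal step occurs. Let $\rho_0$ and $\mathcal E_0$ be the initial values. By \eqref{half}, the total time and the total displacement are $O(\rho_0)$, so the orbits stay near $x_*$. If no terminal step occurs, both orbits converge to states of scale zero, from which they also follow $\psi$. In either case we sum \eqref{step} and flow back by $\psi$. Together with \eqref{dist} and \eqref{gain}, this gives
\[
|D(x)-D(\tilde x)|\le C\big(|x-\tilde x|+\mathcal E_0\big)\le C\big(|x-\tilde x|+\rho_0^{\,k-1-k\theta}|x-\tilde x|^\theta\big)\le C|x-\tilde x|^\theta .
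\]
Finally, $D$ is the identity on states of scale zero, which covers the remaining pairs.
\end{proof}

\section{Higher-order mappings and flight times}\label{s3}

Throughout this section $k\ge2$, the state $x$ is near $x_*$ with $H(x)\ge0$, and $\rho=\rho(x)>0$. Theorem \ref{main} and Lemmas \ref{chain} and \ref{count} have the following consequence:
\begin{itemize}
\item[($*$)] In any impact system, the flow up to a quiet time is $\theta$-H\"older near the initial state of a polynomial ball of type $(k,s)$.
\end{itemize}

\subsection{The leading term}

Consider the scalar ball that starts along the polynomial $\sum_{j\le k}h_j(x)t^j/j!$. It is driven by the second derivative of this polynomial and has the constant restitution $r(x)$. For $s=+1$, let $J(x)$ be the total impulse it receives. This is a universal function of $h_0,\dots,h_k$ and $r$.

\begin{theorem}\label{lead}
If $s=+1$, then $D(x)=x+J(x)N(x)+O(\rho^{k-1+\theta})$, uniformly in $x$.
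\end{theorem}

\begin{proof}
Compare the data $(u,x,\rho)$ and $(u,x,0)$ in \eqref{scaled}. For the second, $y(K)=\rho^{1-k}J(x)N(x)$. By ($*$) and compactness of the set of limit data, the two values of $y(K)$ differ by $O(\rho^\theta)$. For the first datum,
\[
D(x)=\varphi_{-K\rho}\big(\varphi_{K\rho}(x)+\rho^{k-1}y(K)\big)=x+\rho^{k-1}y(K)+O(\rho^k).\qedhere
\]
\end{proof}

For $k=2$ we have $J=(1+r)\sqrt{v^2-2aH}$ when $v<0$ and the discriminant is positive, and $J=0$ otherwise. For $k=4$, a ball that follows $bt^4/24-\varepsilon$ has one impact, of speed $24^{3/4}b^{1/4}\varepsilon^{3/4}/6$. This is the leading coefficient found in \cite{LP}.

\subsection{The mapping of order $p$}

Choose coordinates in which $H$ is the first component of $x$, and let $p\ge k$. Define
\[
f_j=\mathcal L^jx,\qquad N_j(x)=\int_0^1Df_j(x+\lambda mN)\,N\,d\lambda ,
\]
so that $f_j\circ R=f_j+mN_j$. The approximation carries a vector polynomial $w(t)$, whose first component $P(t)$ is the gap. Initially
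\begin{equation}\label{init}
w(t)=w^0(t)=\sum_{j=0}^pf_j(x)\frac{t^j}{j!},\qquad P(t)=\sum_{j=0}^ph_j(x)\frac{t^j}{j!}.
\end{equation}
The next contact time $\delta$ is the next root of $P$. If $P'(\delta)<0$, the polynomial is updated by
\begin{equation}\label{update}
w(t)\ \longleftarrow\ w(t)-\big(1+r(w(\delta))\big)P'(\delta)\sum_{j=0}^pN_j(w(\delta))\frac{(t-\delta)^j}{j!},
\end{equation}
and the process is repeated. In terms of the derivatives $w_j=w^{(j)}(t)$ at the current time, this is the impact system
\begin{equation}\label{model}
dw_j=w_{j+1}\,dt+N_j(w_0)\,d\mu\quad(0\le j\le p),\qquad w_{p+1}:=0 .
\end{equation}
Rules 1--4 for \eqref{model} govern multiple roots, chatter and sticking.

Run \eqref{model} until time $K\rho$. If $s=+1$, let $D_p(x)$ be the final polynomial evaluated at $t=0$. If $s=-1$, let $D_p(x)=\psi_{-K\rho}(w(K\rho))$.

For $p=2$ the first flight time solves $H+v\delta+a\delta^2/2=0$. Substituting $x=x_i+y_-$ and keeping terms of total degree two in $(y_-,\delta)$ gives the quadratic of \cite{CRP}.

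\begin{theorem}\label{orderp}
For every $p\ge k\ge2$ there are a neighbourhood of $x_*$ and a constant $C$ such that
\begin{equation}\label{error}
|D(x)-D_p(x)|\le C\rho(x)^{\,k-1+(p+1-k)\theta}
\end{equation}
for all $x$ in that neighbourhood with $H(x)\ge0$ and $\rho(x)>0$. The exact and approximate orbits need not have the same number of impacts.
\end{theorem}

\begin{proof}
Along the exact orbit, $w_j=f_j(x(t))$ solves \eqref{model} with $w_{p+1}=f_{p+1}(w_0)$ in place of $0$. Rescale both problems by $t=\rho\tau$ and $\mu=\rho^{k-1}\hat\mu$. Let $u_j$ be $\rho^{j-k}$ times the first component of $w_j$, and let
\[
y_j=\rho^{j+1-k}\big(w_j-\partial_t^jw^0(t)\big).
\]
The first component of $N_j$ is $n_j$. For $0\le j\le p$ we obtain
\begin{align*}
du_j&=u_{j+1}\,d\tau+\rho^{j-1}n_j(w_0)\,d\hat\mu,& u_{p+1}&:=\varepsilon h_{p+1}(w_0),\\
dy_j&=y_{j+1}\,d\tau+\rho^{j}N_j(w_0)\,d\hat\mu,& y_{p+1}&:=\rho\varepsilon f_{p+1}(w_0).
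\end{align*}
Here $w_0=w^0(\rho\tau)+\rho^{k-1}y_0$, and the reaction coefficients in $du_0$ and $du_1$ are to be read as $0$ and $1$. The exact problem has $\varepsilon=\rho^{p+1-k}$ and the approximation has $\varepsilon=0$.

With $\tau$, the initial state $x$, $\rho$ and $\varepsilon$ adjoined as independent variables, this is one smooth impact system. As $x\to x_*$, the initial states of both problems approach the compact set on which
\[
|u_j|\le1\ (j<k),\quad u_0\ge0,\quad u_k=b,\quad u_j=0\ (j>k),\quad x=x_*,\quad y_j=0,\quad\rho=\varepsilon=0 .
\]
Orbits from this set are polynomial balls of type $(k,s)$, and $K$ is quiet for them by Lemma \ref{settle}. The two initial states differ only in $\varepsilon$. By ($*$) and compactness, $|\Delta y_j(K)|\le C\varepsilon^\theta$. Hence
\[
|\Delta w_j(K\rho)|\le C\rho^{k-1-j}\varepsilon^\theta\qquad(0\le j\le p).
\]

For $s=-1$, take $j=0$ and apply $\psi_{-K\rho}$. For $s=+1$, $D_p(x)=\sum_j(-K\rho)^jw_j(K\rho)/j!$. By Taylor's theorem, $D(x)$ is the same sum for the exact orbit, up to $O(\rho^{p+1})$. Since $\rho^{p+1}\le\rho^{k-1}\varepsilon^\theta$, Eq. \eqref{error} follows.
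\end{proof}

The discriminant test of \cite{CRP} is not exact, because a cubic term can shift the minimum gap by an amount of order $\rho^3$. Likewise, the polynomial \eqref{init} may predict a hit or a miss wrongly when one of its minima is within $O(\rho^{p+1})$ of zero. Theorem \ref{orderp} holds inside this band as well.

\section{Optimality of the estimates}\label{s4}

Suppose that the free orbit of a state $\bar x$ with $H(\bar x)>0$ touches $\Sigma$ quadratically at times $t_1<\dots<t_\nu$, and lies in $H>0$ otherwise up to just after $t_\nu$. Let $M_i(x)$ be the minimum of $H(\varphi_tx)$ near $t_i$. By \eqref{sqrt}, the $i$th passage, pulled back to time zero, is
\[
D^{(i)}(x)=x+\varsigma_i\,\beta_i(x,\varsigma_i),\qquad \varsigma_i=\sqrt{\max(0,-M_i(x))}.
\]
Write $\beta_i$ for $\beta_i(\bar x,0)$.

\begin{lemma}\label{cascade}
Assume that the $\nabla M_i(\bar x)$ are independent and that $\gamma_i=\nabla M_{i+1}(\bar x)\cdot\beta_i>0$ for $i<\nu$. Let $e$ satisfy $\nabla M_1(\bar x)\cdot e=-1$. Then there are states $x_\varepsilon\to\bar x$ such that the images of $x_\varepsilon$ and $x_\varepsilon+\varepsilon e$ under $D^{(\nu)}\circ\dots\circ D^{(1)}$ differ by $\varepsilon^{2^{-\nu}}(c\,\beta_\nu+o(1))$, with $c\ne0$.
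\end{lemma}

\begin{proof}
Put $\delta_1=\varepsilon$ and $\delta_{i+1}=\gamma_i\sqrt{\delta_i}$. Choose $x_\varepsilon$ with $M_1=0$ and $M_i=-\delta_i$ for $i\ge2$. We claim that, just before the $i$th passage, one of the two states has $M_i=-\delta_i(1+o(1))$ and the other has $M_i=o(\delta_i)$. This holds for $i=1$.

If it holds for $i$, the passage moves the first state by $\sqrt{\delta_i}(\beta_i+o(1))$ and the second by $o(\sqrt{\delta_i})$. All earlier displacements are $O(\delta_i)=o(\sqrt{\delta_i})$. So the first state now has $M_{i+1}=o(\delta_{i+1})$ and the second has $M_{i+1}=-\delta_{i+1}(1+o(1))$. This proves the claim. The last passage leaves a difference $\pm\sqrt{\delta_\nu}(\beta_\nu+o(1))$, and $\sqrt{\delta_\nu}$ is a constant multiple of $\varepsilon^{2^{-\nu}}$.
\end{proof}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Let $s=+1$ and $k\ge2$, and let $\nabla h_0,\dots,\nabla h_{k-1}$ be independent at $x_*$. Then $D$ is not H\"older with any exponent greater than $\theta$ on any neighbourhood of $x_*$.
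\item[(b)] For $s=-1$ and each $k\ge3$, there is a system for which the same conclusion holds.
\item[(c)] For $s=+1$ and each $p\ge k\ge2$, there is a system in which the rate \eqref{error} is attained along a sequence $x\to x_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu=\nu(k,s)$, fix $0<\tau_1<\dots<\tau_\nu$, and put $\Pi(\tau)=\prod_i(\tau-\tau_i)^2$.

(a) Take the polynomial ball with free gap $P=b\Pi/k!$ for even $k$, and $P=b(\tau+\tau_1)\Pi/k!$ for odd $k$. A variation $\Delta P$ of its data is an arbitrary polynomial of degree less than $k$. To first order it changes $M_i$ by $\Delta P(\tau_i)$, so the $\nabla M_i$ are independent. An impulse $m$ at $\tau_i$ adds $m(\tau-\tau_i)$ to the gap, so $\gamma_i>0$. All derivatives of $P$ up to order $k$ are positive after $\tau_\nu$, so there are no later contacts.

By the independence of the $\nabla h_j$, any nearby $u(0)$ is realised by a state near $x_*$ when $\rho$ is small. The implicit function theorem applied to \eqref{scaled} then gives, for every small $\rho>0$, a state $\bar x$ with $M_1=\dots=M_\nu=0$ that retains the properties above. These states tend to $x_*$ as $\rho\to0$. Near $\bar x$ we have $D=D^{(\nu)}\circ\dots\circ D^{(1)}$, and $\beta_\nu\ne0$ because $N\ne0$. Apply Lemma \ref{cascade}.

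(b) Take the state $(h_0,\dots,h_{k-1},z)$ with $\dot h_j=h_{j+1}$, $\dot h_{k-1}=-1$ and $\dot z=0$. Let $N$ have $h_1$-component $1$, $z$-component $\chi(h_2)$ and all other components zero. Here $\chi$ is smooth, positive on $(0,\infty)$ and zero elsewhere. Choose $\tau_+>\tau_\nu$ and the free gap $P=(\tau_+-\tau)\Pi/k!$, multiplied by $\tau+\tau_1$ if $k$ is even.

Lemma \ref{cascade} applies as in (a), and the $z$-component of $\beta_\nu$ is nonzero. By Rolle's theorem, $P''<0$ near and after $\tau_+$. Later contacts therefore leave $z$ unchanged, and the final values of $z$ differ by an amount of exact order $\varepsilon^\theta$. Shrinking all the times places the construction in any neighbourhood of the origin. Since $\Phi_T=\psi_T\circ D$, the conclusion holds for $D$.

(c) Take the state $(h_0,\dots,h_{k-1},t)$ with $\dot h_j=h_{j+1}$ and $\dot h_{k-1}=1-t^{p+1-k}$. Let the reset change only $h_1$, and start at $t=0$. In scaled variables the exact gap obeys $u_0^{(k)}=1-\varepsilon\tau^{p+1-k}$ in flight, with $\varepsilon=\rho^{p+1-k}$. The approximate gap obeys the same equation with $\varepsilon=0$. The $h_1$-components of $D(x)-x$ and $D_p(x)-x$ are the total impulses in these two problems.

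Adjoin $\varepsilon$ to the scaled state and use the polynomial of (a). Increasing $\varepsilon$ lowers $M_1$, so $e$ may be taken along the $\varepsilon$-axis. The base states of Lemma \ref{cascade} may be chosen with $\varepsilon$-coordinate zero, since the $M_i$ are already independent as functions of $u(0)$. The two scaled impulses then differ by an amount of exact order $\varepsilon^\theta$. Multiplying by $\rho^{k-1}$ gives the rate \eqref{error}.
\end{proof}

In (c), the system with $\dot h_{k-1}=1$ has the same reset and the same values of $h_0,\dots,h_p$ at $t=0$, and its exact impulse is that of the approximation. So no mapping built from these data alone has a better worst-case order than $D_p$.

\section{Piecewise-smooth hybrid systems}\label{s5}

\subsection{Impact oscillator}

The first example of \cite{CRP} is
\[
\ddot x_1+2\xi\dot x_1+x_1=\cos\omega t,\qquad x_1\ge\sigma,\qquad \dot x_1(t_+)=-r\dot x_1(t_-),
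\]
with $\omega>0$. Take the state $(x_1,\dot x_1,t,\sigma)$ and $H=x_1-\sigma$, so that $N=(0,1,0,0)$. The gap coefficients in \eqref{init} and \eqref{update} follow from
\begin{align*}
h_2&=\cos\omega t-x_1-2\xi\dot x_1,& h_{j+2}&=-2\xi h_{j+1}-h_j+\omega^j\cos(\omega t+j\pi/2)\quad(j\ge1),\\
n_0&=0,\quad n_1=1,& n_{j+2}&=-2\xi n_{j+1}-n_j\quad(j\ge0).
\end{align*}
Every point of $\Sigma_0$ has order at most four. The possibilities are listed below.

\begin{center}
\begin{tabular}{lcccc}
\textbf{Point of $\Sigma_0$} & $k$ & $s$ & $\theta$ & \textbf{Error of $D_p$}\\ \hline
$\cos\omega t>\sigma$ & 2 & $+1$ & $1/2$ & $O(\rho^{(p+1)/2})$\\
$\cos\omega t<\sigma$ & 2 & $-1$ & $1$ & $O(\rho^{p})$\\
$\cos\omega t=\sigma\in(-1,1)$ & 3 & $-\operatorname{sgn}\sin\omega t$ & $1/2$ & $O(\rho^{(p+2)/2})$\\
$\cos\omega t=\sigma=1$ & 4 & $-1$ & $1/2$ & $O(\rho^{(p+3)/2})$\\
$\cos\omega t=\sigma=-1$ & 4 & $+1$ & $1/4$ & $O(\rho^{(p+9)/4})$
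\end{tabular}
\end{center}

The gradients of $h_0,\dots,h_{k-1}$ are independent at each of these points. By Theorem \ref{sharp}(a), the H\"older exponents with $s=+1$ are exact. In particular, a single passage near $\cos\omega t=\sigma=-1$ can turn a separation $\varepsilon$ into one of order $\varepsilon^{1/4}$. The power $3/4$ in the single-impact formula of \cite{LP} therefore does not describe a full neighbourhood.

At a release point ($k=3$, $s=+1$), the function $J$ is explicit on the region of complete chatter. Setting $\ell=1$ in Lemma \ref{inward} gives
\[
q^2(2+q)=r(1+2q),\qquad \zeta_*=\tfrac16(1-q)(2+q).
\]
A state with $H=0$, $a<0$ and $0<v<\zeta_*a^2/h_3$ gives a polynomial ball that comes to rest before the force changes sign. Momentum balance yields $J=a^2/(2h_3)-v$, and Theorem \ref{lead} becomes
\[
D(x)=x+\Big(\frac{a^2}{2h_3}-v\Big)N+O(\rho^{5/2}).
\]
For fixed $vh_3/a^2$, the first finitely many impacts deliver only a fixed fraction of $J$, which is of order $\rho^2$. Any mapping that stops after a fixed number of impacts is thus wrong at leading order here.

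\subsection{Pair impact oscillator}

The second example of \cite{CRP} is $\ddot x_1=\alpha\omega^2\sin\omega t$ for $|x_1|\le l$, with $\alpha\ne0$. The two barriers are disjoint and can be treated separately. With $H=l\mp x_1$ we have $a=\mp\alpha\omega^2\sin\omega t$. Points of $\Sigma_0$ have order two when $\sin\omega t\ne0$ and order three otherwise, so the first three rows of the table give the exponents. Here $n_j=0$ for $j\ge2$, and \eqref{update} changes the gap polynomial only by the linear term $-(1+r)P'(\delta)(t-\delta)$. Cubic flight-time equations thus approximate the complete mapping near every grazing state, with error $O(\rho^{5/2})$ at the cubic contacts.

\section{Conclusions}\label{s6}

The second-order, single-impact TDM has been extended to mappings of arbitrary order that include all impacts, chatter and sticking near a contact of any finite order. The exact mapping is H\"older continuous on a full neighbourhood, and its optimal exponent counts the successive grazes that the contact can contain. This yields the uniform error estimate \eqref{error}, which is sharp for orbits that leave the barrier.

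The analysis assumes $0<r<1$ and one active barrier at a time. The constants are not explicit and may deteriorate as $r\to1$. In the order-$p$ mapping, a chatter sequence still requires a convergent sequence of polynomial roots, and a sticking phase requires the solution of a smooth differential equation. Perfectly elastic impacts and simultaneous contacts are not covered.

\end{document}
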